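\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\IP}[1]{\langle #1\rangle}
\newcommand{\Rem}{\medskip\noindent\textbf{Remark.}\hspace{10pt}}
\newcommand{\Claim}{\medskip\noindent\textbf{Claim.}\hspace{10pt}}

\begin{document}

\title{Arms in Gradient Flow Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In gradient flow aggregation, particles arrive from random directions, are
drawn to the cluster by the potential $\sum_j|z-x_j|^{-\alpha}$, and stick on
contact. We prove that for $\alpha=\infty$ the planar cluster of $n$ particles
has diameter at least of order $n/\sqrt{\log n}$. Its growth exponent is
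therefore $1$. This solves, with the optimal exponent, a problem of Burdzy, who
asked for any improvement on the trivial bound $n^{1/2}$.

For $\alpha=\infty$ we also show that the cluster has density zero in every
dimension $d\ge2$, and that in the plane its rescaled convex hull cannot
converge to a shape without a right or acute corner.

For every finite $\alpha$ the planar growth exponent is less than $1$. The
diameter is $O(n^{\alpha/(\alpha+1)})$ if $\alpha>1$, and it is exactly of order
$n^{1/2}$ if $0\le\alpha<1$. Corresponding bounds hold in $\R^d$.
\end{abstract}

\section{Introduction}

A random cluster of $n$ particles in $\R^d$ is said to \emph{grow arms} if its
diameter is much larger than $n^{1/d}$. Diffusion limited aggregation (DLA)
\cite{WS} is believed to do so, but Kesten's estimate \cite{Kesten} bounds its
diameter only from above. Benjamini and Yadin \cite{BY} proved that DLA grows
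arms on a cylinder with a rapidly mixing base. Their proof is a dichotomy.
Either the top of the cluster is well exposed to the arriving particles, or
these particles build up a load, and a heavy enough load carries the cluster
forward by itself.

We study arms in an isotropic model in Euclidean space, the \emph{gradient
flow aggregation} of Steinerberger \cite{Ste}. A particle comes from a uniformly
chosen direction and follows the gradient of $\sum_j|z-x_j|^{-\alpha}$, where the
$x_j$ are the earlier particles. It stops when it touches one of them. In the
limiting case $\alpha=\infty$, it sticks to the particle that lies furthest out
in the direction of arrival. This case is discussed in \cite{Ste}, and Burdzy
\cite{Burdzy} studies it under the name ballistic aggregation. (It is not the
Vold--Sutherland model of the same name, for which see \cite{BW}.) Simulations
show a few long filaments, whose convex hull is close to a triangle or a
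quadrangle. Burdzy notes the absence of rigorous results on this process, and
asks for a lower bound on the diameter better than $n^{1/2}$
\cite[Problem 2.2(v)]{Burdzy}.

Our results are of three kinds.

The main one is Theorem \ref{thm:main}. For $\alpha=\infty$, in the plane, the
diameter is almost surely at least $cn/\sqrt{\log n}$ for all large $n$. It is
never more than $n$, so this determines the growth exponent.

The next two theorems describe the geometry of the cluster for $\alpha=\infty$.
\begin{enumerate}
\item By Theorem \ref{thm:density}, a ball of radius $r$ in $\R^d$ contains
$O(r^{(d+1)/2})$ particles. This elementary bound uses no randomness. It already
answers Burdzy's question, but only with the exponent $2/3$.
\item By Theorem \ref{thm:corner}, the smallest angle of the planar convex hull
has lower limit at most $\pi/2$. This rules out the disc, and every regular
polygon with five or more sides, as a limit shape.
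\end{enumerate}

Theorem \ref{thm:upper} bounds the growth from above when $\alpha$ is finite.
In the plane, Steinerberger \cite{Ste} obtained the bound
$O(n^{(3\alpha+1)/(2\alpha+2)})$ for $0\le\alpha<1$, under a non-degeneracy
assumption. That bound is sharp at $\alpha=0$ and becomes trivial as
$\alpha\to1$. With no such assumption, we obtain the sharp order $n^{1/2}$ on the
whole range $0\le\alpha<1$. We also obtain $O(\sqrt{n\log n})$ for $\alpha=1$ and
$O(n^{\alpha/(\alpha+1)})$ for $\alpha>1$. So the exponent $1$ is attained only
at $\alpha=\infty$.

We do not expect the factor $\sqrt{\log n}$ in Theorem \ref{thm:main} to be
necessary, but we have not been able to remove it; see Conjecture \ref{conj}.

Section \ref{sec:def} defines the process and states the main theorem. Section
\ref{sec:speed} sketches its proof, also a dichotomy, and then carries it out. Density and
shape are the subject of Section \ref{sec:shape}, and finite $\alpha$ is treated
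in Section \ref{sec:upper}. We end with some questions, and an appendix with the
martingale estimates used along the way.

\subsection{Notation}

We write $\sigma$ for the uniform probability measure on the unit sphere of
$\R^d$, $d\ge2$. In the plane, a unit vector is identified with its angle. The
Euclidean norm is $|\cdot|$, and $u_+=\max\{u,0\}$. The letters $c,C$ denote
positive constants that may change from line to line. Unless we say otherwise,
they depend only on $d$ and $\alpha$.

\section{Gradient flow aggregation}\label{sec:def}

\subsection{Definition}

Let $\theta_1,\theta_2,\ldots$ be independent with law $\sigma$, and let $\F_t$ be
generated by $\theta_1,\ldots,\theta_t$. The \emph{cluster at time $t$} is
$A_t=\{x_0,\ldots,x_t\}$, where $x_0=0$. Its points are the centres of balls of
diameter $1$.

First let $d-2\le\alpha<\infty$. Given $A_t$, put
\begin{equation}\label{eq:field}
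F(z)=\sum_{x\in A_t}\frac{x-z}{|x-z|^{\alpha+2}} .
\end{equation}
This is a positive multiple of the gradient of $\sum_x|z-x|^{-\alpha}$, or of
$-\sum_x\log|z-x|$ if $\alpha=0$. In the coordinates $s=1/|z|$ and $\theta=z/|z|$,
the flow lines of $F$ near infinity solve an equation $d\theta/ds=H(s,\theta)$ with
$H$ smooth up to $s=0$. So exactly one flow line arrives from each direction. If
the direction has law $\sigma$, the line crosses the sphere of radius $r$ at a
point with density $1+O(1/r)$ relative to the uniform law, as $r\to\infty$ with
$A_t$ fixed. We follow the line that arrives from $\theta_{t+1}$, and let
$x_{t+1}$ be its first point at distance $1$ from $A_t$. Lemma \ref{lem:hit} shows
that such a point exists almost surely.

Now let $\alpha=\infty$. Let $v_t(\theta)$ be the point of $A_t$ that maximizes
$\IP{\cdot,\theta}$. It is unique for almost every $\theta$. We set
$$x_{t+1}=v_t(\theta_{t+1})+\theta_{t+1}.$$

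In both cases $x_{t+1}$ is at distance exactly $1$ from $A_t$. The \emph{radius}
of the cluster is $R_t=\max_{j\le t}|x_j|$. The diameter lies between $R_t$ and
$2R_t$, and is at most $t$. Comparing volumes gives $R_t\ge ct^{1/d}$.

\subsection{The convex hull}

From here until Section \ref{sec:upper} we take $\alpha=\infty$. Let $K_t$ be the
convex hull of $A_t$, and define
$$h_t(\varphi)=\max_{x\in A_t}\IP{x,\varphi},\qquad W_t=\int h_t\,d\sigma,\qquad
\mu_t=\E[W_{t+1}-W_t\mid\F_t].$$
We call $\mu_t$ the \emph{speed} at time $t$. From the definition of the process,
$W_0=0$, $W_t\le R_t$ and $0\le W_{t+1}-W_t\le1$. Also,
\begin{equation}\label{eq:speed}
\mu_t=\iint\big(\IP{v_t(\theta)+\theta,\varphi}-h_t(\varphi)\big)_+
\,d\sigma(\theta)\,d\sigma(\varphi).
\end{equation}

Suppose that $d=2$. For $z\in A_t$ let
$I_t(z)=\{\theta:\IP{z,\theta}=h_t(\theta)\}$. If $z$ is a vertex of $K_t$, this is
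a closed arc whose length is the exterior angle at $z$. Otherwise it is a null
set. These sets cover the circle, and any two of them meet in a null set. We say
that $z$ is \emph{hit} at step $t+1$ if $v_t(\theta_{t+1})=z$.

Let $M_t$ be the length of the longest arc $I_t(z)$. Call the time $t$
\emph{sharp} if $M_t>\pi/2$, and \emph{blunt} otherwise. Time $0$ is sharp, since
$M_0=2\pi$.

\subsection{The planar cluster grows arms of almost linear length}

\begin{thm}\label{thm:main}
Let $d=2$ and $\alpha=\infty$. There exist $c>0$ and $n_0$ such that for all $n>n_0$,
$$\Pr\left[R_n<\frac{cn}{\sqrt{\log n}}\right]\le\frac5{n^2}.$$
In particular, almost surely $R_n\ge cn/\sqrt{\log n}$ for all large $n$, and
$\log R_n/\log n\to1$.
\end{thm}

We deduce this from Theorem \ref{thm:speed} below. We expect that more is true.

\begin{conj}\label{conj}
Let $d=2$ and $\alpha=\infty$. There exists $c>0$ such that
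$\liminf R_n/n\ge c$ almost surely.
\end{conj}

\section{The speed between two sharp times}\label{sec:speed}

Throughout this section $d=2$. The next theorem says that the speed is unlikely
to become small between two consecutive sharp times, however far apart they are.

\begin{thm}\label{thm:speed}
There exists $c_0>0$ such that the following holds for all $L\ge1$ and $m\ge0$.
Let $\tau\le\infty$ be the first sharp time after $m$. On the event that $m$ is sharp,
$$\Pr\left[\,\exists\, t\in[m,\tau):\ \mu_t<\frac{c_0}{\sqrt L}\ \Big|\ \F_m\right]
\le4e^{-L}.$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $L=3\log n$. Every $t<n$ lies in an interval $[m,\tau)$ with $m<n$ sharp. So
outside an event of probability $4n^{-2}$, we have $\mu_t\ge c_0/\sqrt L$ for all
$t<n$. By Lemma \ref{lem:comp}, outside an event of probability $n^{-3}$ we have
$W_n\ge\frac12\sum_{t<n}\mu_t-L$. The theorem follows, since $R_n\ge W_n$. The
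almost sure statement follows from the Borel--Cantelli lemma.
\end{proof}

\noindent\textit{Proof Sketch for Theorem \ref{thm:speed}.} The hull is in one of
two states.

In the first state it has a sharp corner. A quarter of all directions then lead to
a single particle, and the speed is of order one. This effect wears off slowly:
after $W$ has grown by $L$, the speed is still at least of order $L^{-1/2}$. See
Lemma \ref{lem:sharp}.

In the second state it has no sharp corner. Each new particle then hides the
vertex to which it sticks. So the particles pile up on a fixed family of branches,
and we record the displacements of their tips in one vector, the \emph{load}. The
mean increment of the load is a gradient of $W$, and $W$ is a convex function of
the load (Lemma \ref{lem:load}). A deterministic gradient ascent on a convex
function never slows down; compare \cite{Brezis}. In Lemma \ref{lem:heavy} we show
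that the random ascent is unlikely to slow down once the load is heavy.

Lemma \ref{lem:light} joins the two cases. It shows that the last sharp corner
keeps the speed up for long enough to build such a load.

\Rem As in \cite{BY}, this is a worst-case argument. It uses nothing about $A_m$
except that its hull has a sharp corner. In particular, it needs no bound on the
number of vertices.

\subsection{A sharp corner}

\begin{lem}\label{lem:sharp}
There exists $c_1>0$ such that if $m$ is sharp and $t\ge m$, then
$$\mu_t\ge\frac{c_1}{\sqrt{1+W_t-W_m}} .$$
\end{lem}

\begin{proof}
Put $D=1+W_t-W_m$. After a rotation, there is a vertex $w$ of $K_m$ such that
$I_m(w)$ contains $\Gamma=[-\pi/4,\pi/4]$. For $p\in K_t$ and $\varphi\in\Gamma$ we have
\begin{equation}\label{eq:gain}
h_t(\varphi)-h_m(\varphi)\ge\IP{p-w,\varphi}_+ .
\end{equation}
Let $\Gamma'=(-\pi/8,\pi/8)$, and suppose that $K_t$ has an outer normal
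$\theta\in\Gamma'$ at $p$. Then $\IP{p-w,\theta}\ge0$, since $w\in K_t$. So
$\IP{p-w,\cdot}$ is non-negative on one of the arcs $[\theta-\pi/8,\theta]$ and
$[\theta,\theta+\pi/8]$, both of which lie in $\Gamma$. Integrating
\eqref{eq:gain} over that arc gives
$$2\pi D\ge\big(1-\cos(\pi/8)\big)\,|p-w| .$$
The edges of $K_t$ with normals in $\Gamma'$ form a path that turns by less than
$\pi/4$ in total. Its endpoints are within $CD$ of $w$. Hence its length is at most
$C_1D$, for some constant $C_1$.

Let $N=\lceil\sqrt{\pi C_1D}\,\rceil$, and cut $\Gamma'$ into $N$ open arcs of length
$\pi/(4N)$. Call one of them \emph{good} if the edges with normals in it have total
length at most $2C_1D/N$. At least $N/2$ arcs are good. Note that
$\IP{v_t(\varphi)-v_t(\theta),\theta}\le0$. So for almost all $\theta,\varphi$ in the
same good arc,
$$h_t(\varphi)-\IP{v_t(\theta),\varphi}\le\IP{v_t(\varphi)-v_t(\theta),\varphi-\theta}
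\le\frac{2C_1D}{N}\cdot\frac{\pi}{4N}\le\frac12 .$$
Also $\IP{\theta,\varphi}\ge\cos(\pi/4)>0.7$. Thus the integrand in \eqref{eq:speed}
is at least $1/5$ for such pairs, and
$$\mu_t\ge\frac15\cdot\frac N2\cdot\frac1{(8N)^2}=\frac1{640N}.$$
Since $N\le C\sqrt D$, this proves the lemma.
\end{proof}

\subsection{No sharp corner}

We begin with the reason for the threshold $\pi/2$.

\begin{lem}\label{lem:hide}
Suppose that $t$ is blunt and that the vertex $z$ is hit at step $t+1$. Then
$K_{t+1}$ is the convex hull of $x_{t+1}$ and the vertices of $K_t$ other than $z$.
\end{lem}

\begin{proof}
If $\varphi\in I_t(z)$, then the angle between $\varphi$ and $\theta_{t+1}$ is at most
$\pi/2$, so $\IP{x_{t+1},\varphi}\ge\IP{z,\varphi}$. If $\varphi\notin I_t(z)$, then
$\IP{z',\varphi}>\IP{z,\varphi}$ for another vertex $z'$ of $K_t$. So deleting $z$
does not change the support function $h_{t+1}$.
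\end{proof}

For the rest of the section, $m$ is a sharp time, $\tau$ is the next one, and
$s=m+1$. Let $z_1(s),\ldots,z_k(s)$ be the vertices of $K_s$. For $s\le t<\tau$, if
$z_i(t)$ is hit at step $t+1$, we put $z_i(t+1)=x_{t+1}$ and leave the other points
where they are. By Lemma \ref{lem:hide}, $K_t$ is the convex hull of the $k$
distinct points $z_i(t)$, up to and including time $\tau$.

Regard $z(t)=(z_1(t),\ldots,z_k(t))$ as a vector in $\R^{2k}$. Define the
\emph{load} $y_t$ and the \emph{gain} $U_t$ by
$$y_t=z(t)-z(s),\qquad U_t=W_t-W_s .$$
For $s\le t<\tau$, let
$$\eta_{t+1}=y_{t+1}-y_t,\qquad g_t=\E[\eta_{t+1}\mid\F_t].$$
Then $|\eta_{t+1}|=1$ and $|g_t|\le1$. The $i$-th planar component of $g_t$ is
$\int_{I_t(z_i(t))}\theta\,d\sigma(\theta)$.

\begin{lem}\label{lem:load}
For $s\le t<\tau$,
$$U_{t+1}-U_t\ge\IP{g_t,\eta_{t+1}},\qquad \mu_t\ge|g_t|^2,\qquad
U_t\le\IP{g_t,y_t}.$$
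\end{lem}

\begin{proof}
For every $z'\in\R^{2k}$,
$$\int\max_i\IP{z_i',\theta}\,d\sigma(\theta)\ge
\sum_i\int_{I_t(z_i(t))}\IP{z_i',\theta}\,d\sigma(\theta)=\IP{g_t,z'} .$$
For $z'=z(t)$ both sides equal $W_t$. The choice $z'=z(t+1)$ gives the first
inequality, and its conditional expectation is the second. The choice $z'=z(s)$
gives the third.
\end{proof}

Fix $L\ge1$, and let
$$T=\min\{t\ge s: U_t\ge2L\}.$$
The next lemma bounds the load needed to produce this gain.

\begin{lem}\label{lem:light}
There exists a constant $C_2$ such that
$$\Pr\left[\,T<\tau\ \text{ and }\ |y_T|>C_2L^{5/4}\ \big|\ \F_s\right]\le2e^{-L}.$$
\end{lem}

\begin{proof}
By Lemma \ref{lem:comp}, outside an event of probability $e^{-L}$ we have
$\sum_{u=s}^{t-1}\mu_u\le2U_t+2L$ for all $t\ge s$. Assume this, and assume that
$T<\tau$. Since $U_T\le2L+1$, we get $\sum_{u=s}^{T-1}\mu_u\le8L$.

For $m\le u<T$ we have $1+W_u-W_m\le2L+2\le4L$. So by Lemma \ref{lem:sharp},
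\begin{equation}\label{eq:early}
\mu_u\ge\frac{c_1}{2\sqrt L}\qquad\text{for all } m\le u<T .
\end{equation}
It follows that $T-s\le N$, where $N=\lceil16L^{3/2}/c_1\rceil$. By Lemma
\ref{lem:load} and the Cauchy--Schwarz inequality,
$$\sum_{u=s}^{T-1}|g_u|\le\sqrt{8LN}.$$

Let $r_t=\sqrt{|y_t|^2+N}$. For $s\le t<\tau$ we have $|r_{t+1}-r_t|\le1$, and the
concavity of the square root gives
$$\E[r_{t+1}-r_t\mid\F_t]\le\frac{2\IP{y_t,g_t}+1}{2r_t}\le|g_t|+\frac1{2\sqrt N}.$$
The martingale part of $r_t$, stopped at $\tau$, has increments bounded by $2$. By
\eqref{eq:azuma}, it stays below $\sqrt{8LN}$ for its first $N$ steps, outside an
event of probability $e^{-L}$. Outside the two exceptional events,
$$|y_T|\le r_T\le\sqrt N+\sqrt{8LN}+\tfrac12\sqrt N+\sqrt{8LN}\le8\sqrt{LN},$$
and this is at most $C_2L^{5/4}$.
\end{proof}

\subsection{A heavy load}

We now show that once the gain exceeds $a$ times the size of the load by a wide
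margin, it is likely to keep exceeding it until time $\tau$.

\begin{lem}\label{lem:heavy}
Let $a>0$, and put $X_t=U_t-a|y_t|$. On the event $\{T<\tau\}$,
$$\Pr\left[\,\exists\, t\in[T,\tau):\ \mu_t<a^2\ \big|\ \F_T\right]\le e^{1/2-X_T}.$$
\end{lem}

\begin{proof}
Suppose that $s\le t<\tau$ and $X_t\ge1/2$. By Lemma \ref{lem:load}, $y_t\ne0$, and
the unit vector $\hat y=y_t/|y_t|$ satisfies
\begin{equation}\label{eq:slope}
\IP{g_t,\hat y}\ge\frac{U_t}{|y_t|}=a+\frac{X_t}{|y_t|}.
\end{equation}
In particular $\mu_t\ge|g_t|^2\ge a^2$. So it suffices to bound the probability that
$X_t<1/2$ for some $t\in[T,\tau)$.

Keep the assumptions on $t$, and put $b=g_t-a\hat y$. We have
$$|y_{t+1}|-|y_t|\le\IP{\hat y,\eta_{t+1}}+\frac1{2|y_t|}.$$
Together with Lemma \ref{lem:load}, this gives
\begin{equation}\label{eq:dX}
X_{t+1}-X_t\ge\IP{b,\eta_{t+1}}-\frac a{2|y_t|}.
\end{equation}
By \eqref{eq:slope},
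$$\E[\IP{b,\eta_{t+1}}\mid\F_t]=\IP{b,g_t}=|b|^2+a\IP{b,\hat y}
\ge|b|^2+\frac{aX_t}{|y_t|}.$$
Since $|g_t|\le1$, this also shows that $|b|\le1$. Now
$|\IP{b,\eta_{t+1}}|\le|b|$, and $e^{-u}\le1-u+u^2$ for $|u|\le1$. Therefore
$$\E\big[e^{-\IP{b,\eta_{t+1}}}\mid\F_t\big]\le1-\IP{b,g_t}+|b|^2
\le\exp\Big(-\frac{aX_t}{|y_t|}\Big).$$
Combining this with \eqref{eq:dX},
$$\E\big[e^{-(X_{t+1}-X_t)}\mid\F_t\big]\le
\exp\Big(\frac{a(1/2-X_t)}{|y_t|}\Big)\le1 .$$
So $e^{-X_t}$ is a supermartingale, if we start it at $T$ and stop it as soon as
$X_t<1/2$ or $t=\tau$. By the maximal inequality, it exceeds $e^{-1/2}$ with
probability at most $e^{1/2-X_T}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:speed}}

\begin{proof}
Put $a=L^{-1/4}/C_2$ and $c_0=\min\{c_1/2,\,C_2^{-2}\}$. The bound
\eqref{eq:early} is deterministic, and it covers all times in $[m,T)$. So only the
case $T<\tau$ remains.

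By Lemma \ref{lem:light}, outside an event of probability $2e^{-L}$ we then have
$a|y_T|\le L$, and hence $X_T\ge L$. In that case Lemma \ref{lem:heavy} gives
$\mu_t\ge a^2\ge c_0/\sqrt L$ for all $t\in[T,\tau)$, outside an event of probability
$e^{1/2-L}$. Finally, $2+e^{1/2}\le4$.
\end{proof}

\section{Density and shape}\label{sec:shape}

\subsection{Density in any dimension}

Let $A_\infty=\bigcup_tA_t$. The following bound comes from packing caps, a standard
device in convex geometry.

\begin{thm}\label{thm:density}
Let $d\ge2$ and $\alpha=\infty$. Every ball of radius $r\ge1$ contains at most
$Cr^{(d+1)/2}$ points of $A_\infty$. In particular, $A_\infty$ has density zero, and
$R_n\ge cn^{2/(d+1)}$.
\end{thm}

\begin{proof}
For $j\ge1$ let
$$D_j=\{p:\ |p-x_j|\le r,\ \IP{p-x_j,\theta_j}>r-1\}.$$
This is a cap of height $1$ in a ball of radius $r$, so its volume is at least
$cr^{(d-1)/2}$. If $i<j$ then $\IP{x_j-x_i,\theta_j}\ge1$. So every $p\in D_j$ has
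$|p-x_i|>r$, and the caps are disjoint. The caps of the particles in a given ball of
radius $r$ all lie in a ball of radius $2r$. The result follows by comparing volumes.
\end{proof}

\subsection{Corners of the planar hull}

\begin{thm}\label{thm:corner}
Let $d=2$ and $\alpha=\infty$. Then $\limsup M_t\ge\pi/2$ almost surely.
\end{thm}

Outer normals pass to limits in the Hausdorff metric. So almost surely some
subsequential limit of $K_t/R_t$ has a corner of interior angle at most $\pi/2$. In
particular, $K_t/R_t$ cannot converge to a smooth body, or to a polygon all of whose
angles are obtuse.

We first show that a hull which stays obtuse must become equiangular. We then show
that the noise prevents this. The second step is a non-convergence argument of the
kind developed by Pemantle \cite{Pem} and Tarr\`es \cite{Tar}.

\begin{proof}
If $\limsup M_t<\pi/2$, then by Lemma \ref{lem:hide} the number of vertices is
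eventually non-increasing, and so eventually constant. Fix $m\ge1$, $k\ge5$ and a
rational $\delta>0$. Let $\rho$ be the first $t\ge m$ such that $M_t>\pi/2-\delta$, or
the number of vertices of $K_t$ differs from $k$. It suffices to prove that
$\Pr[\rho=\infty]=0$. In this proof, constants may depend on $k$ and $\delta$.

For $m\le t<\rho$, list the vertices counterclockwise as $z_i$, with indices modulo
$k$. The new particle inherits the index of the vertex it hits. This respects the
cyclic order, because the arcs of all other vertices can only shrink. Write
$[\varphi_{i-1},\varphi_i]$ for the arc of $z_i$ and $\beta_i$ for its length. Let
$\ell_i=|z_{i+1}-z_i|$, so that $1\le\ell_i\le t$.

Put $\theta=\theta_{t+1}$. If $z_i$ or $z_{i+1}$ is hit, the length of the vector
$z_{i+1}-z_i$ increases by at least $|\sin(\theta-\varphi_i)|$ and at most $1$. The
vector also turns through the angle
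$$\omega_i=\pm\arctan\frac{\cos(\theta-\varphi_i)}{\ell_i+|\sin(\theta-\varphi_i)|},$$
with the plus sign if $z_i$ is hit. If neither is hit, the vector is unchanged, and
we put $\omega_i=0$. Provided that $t+1<\rho$, the angle $\beta_i$ changes by
$\omega_i-\omega_{i-1}$. From the formula for $\omega_i$,
\begin{equation}\label{eq:omega}
|\omega_i|\le\frac1{\ell_i},\qquad
\E[\omega_i\mid\F_t]=\frac{\sin\beta_i-\sin\beta_{i+1}}{2\pi\ell_i}+O(\ell_i^{-2}).
\end{equation}

\Claim Almost surely on $\{\rho=\infty\}$, we have $\beta_i\to2\pi/k$ and
$\liminf\ell_i/t>0$ for every $i$.

\medskip
Call the edge $i$ \emph{active} if $\max\{\beta_i,\beta_{i+1}\}\ge\pi/k$. For an active
edge, the conditional mean of the increase in $\ell_i$ is at least $c$. So the
conditional mean of the decrease in $1/\ell_i$ is at least $c\ell_i^{-2}$. Since
$1/\ell_i$ is positive and never increases,
\begin{equation}\label{eq:active}
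\E\sum_{m\le t<\rho}\ \sum_{i\text{ active}}\ell_i^{-2}<\infty .
\end{equation}

Let $\psi(u)=(u-\pi/k)_+^3$ and $\Psi_t=\sum_i\psi(\beta_i)$. By convexity, if
$t+1<\rho$ then
$$\Psi_{t+1}-\Psi_t\ge\sum_i\big(\psi'(\beta_i)-\psi'(\beta_{i+1})\big)\,\omega_i .$$
Only active edges contribute to this sum. By \eqref{eq:omega} and \eqref{eq:active},
the sum splits into three parts. The first is the increment of an $L^2$-bounded
martingale. The second is an error that is almost surely absolutely summable. The
third is a drift of at least $G(\beta)/(2\pi t)$, where
$$G(\beta)=\sum_i\big(\psi'(\beta_i)-\psi'(\beta_{i+1})\big)
\big(\sin\beta_i-\sin\beta_{i+1}\big)$$
is a sum of non-negative terms. Now $\Psi_t$ is bounded. So almost surely on
$\{\rho=\infty\}$, it converges and $\sum_tG(\beta)/t<\infty$.

Consider the compact set of $\beta\in[0,\pi/2]^k$ with $\sum_i\beta_i=2\pi$. On this
set $G$ vanishes only at the constant vector. Indeed, if $G(\beta)=0$, then any largest
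coordinate equals both of its neighbours. So $\beta$ tends to the constant vector along
a subsequence. That vector is the unique minimizer of $\sum_i\psi(\beta_i)$ on the set.
Since $\Psi_t$ converges, $\beta$ tends to it along the full sequence. All edges are
then eventually active, and Lemma \ref{lem:comp} shows that their lengths grow
linearly. This proves the claim.

\medskip
By the claim, after increasing $m$ and decreasing $\delta$, it suffices to treat the case
in which $\rho$ also stops the process as soon as some $\ell_i<\delta t$.

For $m\le t<\rho$, let $i$ be the first index with $\beta_i=M_t$, and put
$$\zeta=\omega_i-\omega_{i-1},\qquad \xi_{t+1}=\zeta-\E[\zeta\mid\F_t].$$
For $t\ge\rho$ put $\xi_{t+1}=t^{-1}\cos\theta_{t+1}$.

Let $t<\rho$. By \eqref{eq:omega}, $|\zeta|\le C/t$ and $\E[\zeta\mid\F_t]\ge-C/t^2$. The
vertex $z_i$ is hit with probability between $1/k$ and $1/4$. If it is hit then
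$\zeta\ge c/t$, and otherwise $\zeta\le0$. Consequently, for all $t\ge m$,
$$|\xi_{t+1}|\le C/t,\qquad \E[\xi_{t+1}^2\mid\F_t]\ge c/t^2 .$$

On $\{\rho=\infty\}$ we have $M_{t+1}\ge M_t+\xi_{t+1}-C/t^2$. We also have
$M_t\ge2\pi/k$ and, by the claim, $M_t\to2\pi/k$. Summing from $t$ to infinity gives
$$\sum_{u\ge t}\xi_{u+1}\le C/t\qquad\text{for all } t\ge m .$$
By Lemma \ref{lem:tail}, this event has probability zero.
\end{proof}

\section{Upper bound on the growth rate}\label{sec:upper}

In this section $\alpha$ is finite.

\begin{thm}\label{thm:upper}
Let $d\ge2$ and $d-2\le\alpha<\infty$. There exists $C=C(d,\alpha)$ such that almost
surely, for all large $n$,
$$R_n\le C\cdot\begin{cases}
n^{1/d}&\text{if }\alpha<d-1,\\
n^{1/d}(\log n)^{(d-1)/d}&\text{if }\alpha=d-1,\\
n^{(\alpha+2-d)/(\alpha+1)}&\text{if }\alpha>d-1.
\end{cases}$$
In particular, $R_n$ is exactly of order $n^{1/d}$ when $d-2\le\alpha<d-1$.
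\end{thm}

As in \cite{Ste}, we bound the probability of hitting a given particle and then count
paths by Kesten's method \cite{Kesten}. The improvement comes from reparametrizing the
flow, by a power chosen so that the divergence stays non-negative while the flux at
infinity is finite and non-zero.

\begin{lem}\label{lem:hit}
Let $A\subset\R^d$ consist of $N$ points at mutual distances at least $1$. A particle
arriving from a uniform direction almost surely comes within distance $1$ of $A$. For
each $x\in A$, the probability that it stops at distance $1$ from $x$ is at most
$$p_N=C\Big(\frac1N\sum_{j=1}^Nj^{-(\alpha+1)/d}\Big)^{\gamma},
\qquad\text{where }\gamma=\frac{d-1}{\alpha+1}.$$
\end{lem}

\begin{proof}
Let $S_\beta(z)=\sum_{x\in A}|z-x|^{-\beta}$, and let $F$ be the field
\eqref{eq:field} of the set $A$. Away from $A$,
$$\operatorname{div}F=(\alpha+2-d)S_{\alpha+2},\qquad |F|\le S_{\alpha+1},\qquad
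|\nabla S_{\alpha+1}|\le(\alpha+1)S_{\alpha+2}.$$
Put
$$q=1-\gamma=\frac{\alpha+2-d}{\alpha+1}\ge0,\qquad V=S_{\alpha+1}^{-q}\,F .$$
The field $V$ has the same flow lines as $F$. It satisfies
$|V|\le S_{\alpha+1}^{\gamma}$, and
$$\operatorname{div}V=S_{\alpha+1}^{-q}\Big(\operatorname{div}F
-q\,\frac{\IP{F,\nabla S_{\alpha+1}}}{S_{\alpha+1}}\Big)\ge0 .$$

Let $B_r$ be the ball of radius $r$ about the origin. For $p\in\partial B_r$, let $J(p)$
be the inward normal component of $V(p)$. As $r\to\infty$,
\begin{equation}\label{eq:flux}
J(p)=(1+O(1/r))\,N^{\gamma}r^{-(d-1)} .
\end{equation}
Take $r$ large, so that $J>0$. Let $f_u(p)$ be the flow of $V$ from $p\in\partial B_r$,
and let $e(p)\le\infty$ be the time at which it first comes within distance $1$ of $A$.
A flow line cannot return to $\partial B_r$. So $(p,u)\mapsto f_u(p)$ is a smooth
injection of $\{0<u<e(p)\}$ into $B_r$. By Liouville's formula its Jacobian is
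$$J(p)\exp\Big(\int_0^u\operatorname{div}V(f_w(p))\,dw\Big)\ge J(p).$$
Thus, for every Borel set $D$,
\begin{equation}\label{eq:vol}
\operatorname{vol}(D)\ge\int_{\partial B_r}J(p)\int_0^{e(p)}
\mathbf 1_{\{f_u(p)\in D\}}\,du\,dp .
\end{equation}
Taking $D=B_r$ shows that $e(p)<\infty$ for almost every $p$. This is the first assertion.

Let $S^*$ be the supremum of $S_{\alpha+1}(z)$ over all $z$ at distance at least $1$ from
$A$. For such a $z$, the $j$-th nearest point of $A$ is at distance at least $j^{1/d}/3$,
by comparing volumes. So
$$S^*\le C\sum_{j\le N}j^{-(\alpha+1)/d}.$$
Now let $D$ be the ball of radius $2$ about $x$. A flow line that stops at distance $1$
from $x$ travels a distance of at least $1$ inside $D$, at speed at most
$(S^*)^\gamma$. By \eqref{eq:vol}, the integral of $J$ over the starting points of these
lines is at most $C(S^*)^\gamma$. By \eqref{eq:flux}, these points make up a fraction at
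most $C(S^*/N)^\gamma(1+O(1/r))$ of $\partial B_r$. Letting $r\to\infty$ proves the second
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For $j\ge1$, let the \emph{parent} of $j$ be the least $i<j$ with $|x_j-x_i|=1$. By Lemma
\ref{lem:hit}, given $\F_{j-1}$, any fixed $i$ is the parent of $j$ with probability at
most $p_j$.

If $R_n\ge\ell$ for an integer $\ell$, then there are indices
$0=j_0<j_1<\cdots<j_\ell\le n$, each the parent of the next. Put
$\Lambda_n=\sum_{j\le n}p_j$. Then
$$\Pr[R_n\ge\ell]\le\sum_{1\le j_1<\cdots<j_\ell\le n}p_{j_1}\cdots p_{j_\ell}
\le\frac{\Lambda_n^\ell}{\ell!}\le\Big(\frac{e\Lambda_n}{\ell}\Big)^{\ell}.$$
For $\ell=\lceil e^2\Lambda_n\rceil$ this is at most $e^{-\ell}$.

In the three cases of the theorem, $p_j$ is of order
$$j^{-(d-1)/d},\qquad \Big(\frac{\log(j+1)}j\Big)^{(d-1)/d},\qquad
j^{-(d-1)/(\alpha+1)},$$
respectively. So $\Lambda_n$ has the order stated in the theorem. In particular it grows
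polynomially, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Further research directions}

\begin{enumerate}
\item The logarithm in Theorem \ref{thm:main} comes from the worst of the blunt intervals
before time $n$. Our argument allows that interval to be very long. Conjecture \ref{conj}
calls for a bound on the duration of the slow intervals, that is, a quantitative and local
form of Theorem \ref{thm:corner}.

\item Let $\alpha=\infty$ and $d\ge3$. Is the growth exponent still $1$? The proofs of
Lemmas \ref{lem:hide}, \ref{lem:load} and \ref{lem:heavy} apply as long as every normal
cone has angular diameter at most $\pi/2$. However, a cone of large diameter may now have
small measure, so the other side of the dichotomy is missing.

\item Does the cluster grow arms for some finite $\alpha$? By Theorem \ref{thm:upper}, it
does not when $d-2\le\alpha<d-1$. Is $d-1$ the threshold?
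\end{enumerate}

\appendix

\section{Martingale estimates}

We use the maximal form of the Azuma--Hoeffding inequality. If $Y_t$ is a martingale with
$Y_0=0$ and $|Y_t-Y_{t-1}|\le b_t$ for constants $b_t$, then for all $x>0$,
\begin{equation}\label{eq:azuma}
\Pr\Big[\max_{t\le N}Y_t\ge x\Big]\le\exp\Big(-\frac{x^2}{2\sum_{t\le N}b_t^2}\Big).
\end{equation}
The next two lemmas are also standard, and we include their short proofs.

\begin{lem}\label{lem:comp}
Let $\xi_t\in[0,1]$ be adapted, and let $\nu_t=\E[\xi_{t+1}\mid\F_t]$. For every $L>0$,
$$\Pr\Big[\exists\, t:\ \sum_{u<t}\nu_u>2\sum_{u<t}\xi_{u+1}+2L\Big]\le e^{-L}.$$
\end{lem}

\begin{proof}
On $[0,1]$ we have $e^{-x}\le1-x/2$. So $\exp\sum_{u<t}(\nu_u/2-\xi_{u+1})$ is a positive
supermartingale that starts at $1$. Apply the maximal inequality.
\end{proof}

\begin{lem}\label{lem:tail}
Let $\xi_{t+1}$, $t\ge m\ge1$, be martingale differences with $|\xi_{t+1}|\le C/t$ and
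$\E[\xi_{t+1}^2\mid\F_t]\ge c/t^2$. For every constant $C'$,
$$\Pr\Big[\sum_{u\ge t}\xi_{u+1}\le C'/t\ \text{ for all } t\ge m\Big]=0 .$$
\end{lem}

\begin{proof}
Let $Y=\sqrt t\sum_{u\ge t}\xi_{u+1}$, and condition on $\F_t$. Then $Y$ has mean zero, and
its second moment is bounded below by a positive constant. By \eqref{eq:azuma}, its fourth
moment is bounded above. H\"older's inequality now bounds the mean of $|Y|$ from below,
and this mean is twice that of $Y_+$. By the Paley--Zygmund inequality,
$\Pr[Y\ge c'\mid\F_t]\ge c'$ for some $c'>0$ that does not depend on $t$.

So for all large $t$, the event in the lemma has conditional probability at most $1-c'$
given $\F_t$. By L\'evy's zero-one law, its probability is zero.
\end{proof}

\end{document}
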